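\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\flow}{f_{\rm low}}
\newcommand{\tri}{^{\rm trial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\alow}{\underline{a}}
\allowdisplaybreaks

\title{The Exact Worst-Case Complexity of a Stochastic SQP Method,\\ Without Conditioning on Its Merit Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The worst-case complexity is determined, up to constant factors, for the sequential quadratic optimization (SQP) algorithm of Berahas, Curtis, Robinson, and Zhou for minimizing a stochastic objective subject to deterministic nonlinear equality constraints. Existing guarantees for this algorithm are conditioned on good behavior of its adaptive merit parameter. The results here involve no such conditioning. With the best nonincreasing stepsize schedule, the number of iterations needed to return an $\eps$-stationary point is $\Theta(\eps^{-4}\log(1/\eps))$ for sub-Gaussian noise and $\Theta(\eps^{-4p/(p-2)})$ for noise with a bounded moment of order $p>2$. If only the variance is bounded, then no finite number of iterations suffices. A necessary and sufficient condition for almost-sure convergence is also proved, and it differs from that of Robbins and Monro. Finally, it is shown that feeding the merit parameter back into the stepsize schedule yields an $\Ocal(\eps^{-4})$ bound under bounded variance alone.
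\end{abstract}

\section{Introduction}

We determine the worst-case complexity of a standard algorithm for minimizing an expectation subject to nonlinear equality constraints. Such problems occur in optimal control, in PDE-constrained optimization, and in the training of models that must obey physical laws. The constraints and their derivatives can be evaluated exactly, whereas the objective is seen only through unbiased gradient estimates.

Most methods for this setting are either penalty methods (see, e.g., \cite{AW}) or SQP methods \cite{BCRZ,NAK}. The SQP method of Berahas, Curtis, Robinson, and Zhou \cite{BCRZ} uses one gradient estimate per iteration and has served as the template for later algorithms, such as those in \cite{BCOR,CRZ}. It maintains a merit parameter, which it lowers whenever the current estimate calls for this and never raises. The resulting random sequence has been the main obstacle to analyzing the method.

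Curtis, O'Neill, and Robinson \cite{COR} proved an $\widetilde\Ocal(\eps^{-4})$ complexity bound, with the aim of covering estimates that merely have bounded variance. Their bound is conditioned on the event that the merit parameter stays above a number $\tau_{\min}$ throughout the run. The estimates are assumed to be unbiased \emph{given that event}, two further conditions are placed on their distribution, and the permitted stepsize depends on $\tau_{\min}$. For symmetric sub-Gaussian noise they show that the event is likely. The algorithm is now listed as having complexity $\Ocal(\eps^{-4})$ under a constraint qualification \cite[Table~1]{OT}. Later work has obtained complexity bounds for other algorithms, whose steps do not involve a merit parameter \cite{O,OT,GT}. As far as we know, it has remained open how the algorithm of \cite{BCRZ} behaves when nothing is assumed about its merit parameter.

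This paper answers that question with matching upper and lower bounds. For sub-Gaussian noise, the conclusion of \cite{COR} holds with none of the conditions above, and we find the exact logarithmic factor. For heavier tails the exponent $4$ deteriorates. Under bounded variance alone the algorithm has \emph{no} finite worst-case complexity, whichever nonincreasing stepsize schedule is used. This is consistent with the theorems of \cite{COR}, but it shows that the conditioning in them hides an actual failure. Our lower bounds concern this algorithm and not the problem class. Indeed, we also show that a small change in how the algorithm is run gives the order $\eps^{-4}$, which is optimal for unconstrained problems \cite{ACD}.

Several ingredients of our proofs have precedents. Comparing a stepsize that depends on the current sample with a predictable one is familiar from the analysis of AdaGrad \cite{WWB}. That a running maximum of unbounded noise can slow an adaptive method was shown for AMSGrad by Yang, Li, Fatkhullin, and He \cite{YLFH}. Noise that pushes fresh coordinates onto plateaus of the objective was used by Drori and Shamir \cite{DS}. The last step in our proof of almost-sure convergence follows Bertsekas and Tsitsiklis \cite{BT}.

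\subsection{Problem formulation}

We consider the problem
\begin{equation}\label{eq:prob}
 \min_{x\in\R^n}\ f(x)\quad\text{s.t.}\quad c(x)=0,
\end{equation}
where $c:\R^n\to\R^m$, $m\le n$, and $\nabla f$ is available through stochastic estimates. Let $J:=\nabla c^\top$.

\begin{assumption}\label{as:prob}
The iterates lie in an open convex set $\Xcal$, possibly $\R^n$, over which the following hold. One has $f\ge\flow$ and $\|\nabla f\|\le\kappa_g$, and $\nabla f$ is $L$-Lipschitz. Each $\nabla c_i$ is Lipschitz, with constants that sum to at most $\Gamma>0$. The singular values of $J$ lie in $[1/\kappa_J,\kappa_J]$. In addition, $f(x_0)-\flow+\|c(x_0)\|_1\le\kappa_0$.
\end{assumption}

This is the assumption of \cite{BCRZ,COR} without the requirement that $c$ be bounded over $\Xcal$. The omission matters. With unbounded noise one generally must take $\Xcal=\R^n$, and then the lower bound on the singular values forces $c$ to be unbounded.

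We measure stationarity by
\[
 \chi(x):=r(x)^2+\|c(x)\|_1,\qquad\text{where}\qquad r(x):=\min_{y\in\R^m}\|\nabla f(x)+J(x)^\top y\|,
\]
and call $x$ \emph{$\eps$-stationary} if $\chi(x)\le\eps^2$. When $\|c(x)\|_1$ is bounded, $\chi$ agrees up to constant factors with the measure used in \cite{COR}.

\subsection{Notation}

The Euclidean norm and its induced matrix norm are written $\|\cdot\|$, and $[v]_+:=\max\{v,0\}$. A subscript $k$ indicates evaluation at $x_k$, and we set $\nu_k:=\|c_k\|_1$. A run consists of iterations $0,\dots,K-1$. Given a stepsize schedule $\{\beta_k\}$, let $S_k:=\sum_{j<k}\beta_j$ and $S:=S_K$.

The letter $C$ denotes a positive constant that may change between occurrences. It depends only on $m$, the constants in Assumptions~\ref{as:prob} and~\ref{as:H}, and the fixed parameters of the algorithm. From Section~\ref{sec:lower} onward it may also depend on the noise level $M$. It never depends on $n$, $K$, the schedule, or the tail function $\Phi$ defined below.

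\subsection{Outline}

Section~\ref{sec:preview} summarizes our results and Section~\ref{sec:alg} states the algorithm. The analysis is in Section~\ref{sec:analysis}, with one calculation deferred to Appendix~\ref{app:noise}. Section~\ref{sec:conc} contains closing remarks.

\section{Outline of Main Results}\label{sec:preview}

Call $\Phi:[0,\infty)\to[0,\infty)$ a \emph{tail function} if it is convex and strictly increasing with $\Phi(0)=0$ and $\Phi(1)=1$. We assume that, given the past, each gradient error $e$ has mean zero and satisfies $\E[\Phi(\|e\|^2/M)]\le1$. The results are expressed through
\[
 z(K):=\sqrt{\Phi^{-1}(K)},
\]
which is the scale of the largest of $K$ errors. Since $\Phi^{-1}$ is concave,
\begin{equation}\label{eq:z}
 z(1)=1,\qquad z(K)\text{ is nondecreasing},\qquad z(K)/\sqrt K\text{ is nonincreasing}.
\end{equation}

\subsection{Preview of the Complexity Results}

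Theorem~\ref{th:upper} shows that, with $\beta_k$ proportional to $1/\sqrt K$, the returned point satisfies
\begin{equation}\label{eq:rate}
 \chi(x_{k^*})=\Ocal\big(z(K)/\sqrt K\big)
\end{equation}
with any prescribed probability. Theorem~\ref{th:lower} shows that no nonincreasing schedule does better. To translate this into a complexity, let $K_\Phi(\eps)$ be the least $K$ for which some nonincreasing schedule, admissible in the sense of \eqref{eq:adm} below, returns an $\eps$-stationary point with probability at least $0.9$ on every instance satisfying our assumptions.

\begin{corollary}\label{cor:table}
As $\eps\to0$, the complexity $K_\Phi(\eps)$ is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
noise & $\Phi(v)$ & $z(K)$ & $K_\Phi(\eps)$\\
\hline
sub-Gaussian & $(\exp(v)-1)/(\exp(1)-1)$ & $\Theta(\sqrt{\log K})$ & $\Theta(\eps^{-4}\log(1/\eps))$\\
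bounded $p$th moment, $p>2$ & $v^{p/2}$ & $K^{1/p}$ & $\Theta(\eps^{-4p/(p-2)})$\\
bounded variance & $v$ & $\sqrt K$ & $\infty$\\
\hline
\end{tabular}
\end{center}
\end{corollary}

The failure in the last row occurs on simple problems. For stepsizes of order $1/\sqrt K$, as in \cite{COR}, two variables, one linear constraint, and i.i.d.\ symmetric additive noise suffice to keep \emph{every} iterate away from stationarity. Moreover, with any constant schedule, even the best iterate requires $\Omega(\eps^{-8})$ iterations.

The cause is noise in the directions normal to the constraints. Such noise does not change the search direction, but it enters the multiplier estimate. One large error therefore reduces the merit parameter, and with it all later stepsizes.

\subsection{Preview of Almost-Sure Convergence and of Two Remedies}

Suppose that $\sum_k\beta_k^2<\infty$. The classical condition for convergence is $\sum_k\beta_k=\infty$ \cite{RM}. Theorem~\ref{th:as} shows that, for this algorithm, $\chi_k\to0$ almost surely on every instance if and only if
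\begin{equation}\label{eq:crit}
 \sum_{k=0}^\infty\frac{\beta_k}{z(k+1)}=\infty.
\end{equation}
Thus, under a $p$th moment bound, a schedule proportional to $(k+1)^{-b}$ with $b>1/2$ works exactly when $b\le1-1/p$. Under bounded variance every such schedule can fail. A schedule of order $1/(\sqrt k\log k)$ then converges on every instance, although not uniformly over instances.

Theorem~\ref{th:fix} gives two ways to obtain an $\Ocal(\eps^{-4})$ bound under bounded variance. One uses large batches. The other keeps one estimate per iteration and lets $\beta_k$ depend on the previous merit parameter.

\section{Algorithm}\label{sec:alg}

We use the version of the method of \cite{BCRZ} that is stated in \cite{COR}. Given an estimate $g_k$ of $\nabla f_k$ and a symmetric matrix $H_k$, the search direction and multiplier solve
\begin{equation}\label{eq:kkt}
 \begin{bmatrix}H_k&J_k^\top\\ J_k&0\end{bmatrix}\begin{bmatrix}d_k\\ y_k\end{bmatrix}=-\begin{bmatrix}g_k\\ c_k\end{bmatrix}.
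\end{equation}

\begin{assumption}\label{as:H}
The matrix $H_k$ is determined before $g_k$ is drawn. There are constants $0<\zeta\le1\le\kappa_H$ such that $\|H_k\|\le\kappa_H$ and $u^\top H_ku\ge\zeta\|u\|^2$ whenever $J_ku=0$.
\end{assumption}

Suppose that $d_k\ne0$. The merit parameter is updated by
\begin{equation}\label{eq:tau}
 \tau_k\tri:=\frac{(1-\sigma)\nu_k}{g_k^\top d_k+[d_k^\top H_kd_k]_+},\qquad
 \tau_k:=\begin{cases}\tau_{k-1}&\text{if }\tau_{k-1}\le\tau_k\tri,\\ (1-\epsilon_\tau)\tau_k\tri&\text{otherwise,}\end{cases}
\end{equation}
where $\tau_k\tri:=\infty$ if the denominator is not positive. The model reduction then satisfies
\begin{equation}\label{eq:dq}
 \Delta q_k:=\nu_k-\tau_k\big(g_k^\top d_k+\tfrac12[d_k^\top H_kd_k]_+\big)\ \ge\ \tfrac12\tau_k[d_k^\top H_kd_k]_++\sigma\nu_k.
\end{equation}
The ratio parameter is updated by
\begin{equation}\label{eq:xi}
 \xi_k\tri:=\frac{\Delta q_k}{\tau_k\|d_k\|^2},\qquad
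 \xi_k:=\begin{cases}\xi_{k-1}&\text{if }\xi_{k-1}\le\xi_k\tri,\\ (1-\epsilon_\xi)\xi_k\tri&\text{otherwise.}\end{cases}
\end{equation}
Define
\[
 a_k:=\frac{\xi_k\tau_k}{\tau_kL+\Gamma}\qquad\text{and}\qquad \bar a:=a_{-1}+\theta,
\]
where $\theta\ge0$ is a parameter. The sequence $\{a_k\}$ is nonincreasing. Throughout the paper, schedules are \emph{admissible}, meaning that
\begin{equation}\label{eq:adm}
 0<\beta_k\le\min\{1,1/(2\bar a)\}\quad\text{for all }k.
\end{equation}

The stepsize rule in \cite{BCRZ,COR} projects $\beta_k\Delta q_k/((\tau_kL+\Gamma)\|d_k\|^2)$ onto $[\beta_ka_k,\beta_ka_k+\theta\beta_k^2]$ and accepts the result if it is less than one. Under \eqref{eq:adm} this always happens, so we omit the other branches of the rule. Since $\xi_k\le\xi_k\tri$, the stepsize is
\begin{equation}\label{eq:alpha}
 \alpha_k=\min\left\{\frac{\beta_k\Delta q_k}{(\tau_kL+\Gamma)\|d_k\|^2},\ \beta_ka_k+\theta\beta_k^2\right\},\qquad\text{and}\qquad \beta_ka_k\le\alpha_k\le\bar a\beta_k\le\tfrac12.
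\end{equation}
When $d_k=0$ the stepsize has no effect, and we set it to $\beta_ka_k$ for convenience.

\begin{algorithm}[ht]
\caption{Stochastic SQP \cite{BCRZ,COR}}\label{alg}
\begin{algorithmic}[1]
\Require $x_0$; $K$; $\tau_{-1},\xi_{-1}>0$; $\sigma,\epsilon_\tau,\epsilon_\xi\in(0,1)$; $\theta\ge0$; $L$; $\Gamma$; $\{\beta_k\}$
\For{$k=0,\dots,K-1$}
\State Draw $g_k$ and solve \eqref{eq:kkt}
\State If $d_k=0$, set $\tau_k\gets\tau_{k-1}$, $\xi_k\gets\xi_{k-1}$, and $\alpha_k\gets\beta_ka_k$
\State If $d_k\ne0$, set $\tau_k$, $\xi_k$, and $\alpha_k$ by \eqref{eq:tau}, \eqref{eq:xi}, and \eqref{eq:alpha}
\State Set $x_{k+1}\gets x_k+\alpha_kd_k$
\EndFor
\State Draw $k^*$ independently with $\Prob[k^*=k]=\beta_k/S$ and \Return $x_{k^*}$
\end{algorithmic}
\end{algorithm}

\section{Complexity Analysis}\label{sec:analysis}

After stating our assumption on the noise (Section~\ref{sec:process}), we derive basic properties of the algorithm (Section~\ref{sec:props}). We then prove the upper bound (Section~\ref{sec:upper}), the lower bound (Section~\ref{sec:lower}), and the criterion for almost-sure convergence (Section~\ref{sec:as}). The two remedies come last (Section~\ref{sec:fix}).

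\subsection{Stochastic Process and Assumptions}\label{sec:process}

Let $\Fcal_k$ be the $\sigma$-algebra of everything determined before $g_k$ is drawn, and write $\E_k:=\E[\,\cdot\,|\Fcal_k]$. Thus $x_k$, $H_k$, $\tau_{k-1}$, and $a_{k-1}$ are $\Fcal_k$-measurable. Let $e_k:=g_k-\nabla f_k$.

\begin{assumption}\label{as:noise}
For a tail function $\Phi$ and $M>0$, one has $\E_k[e_k]=0$ and $\E_k[\Phi(\|e_k\|^2/M)]\le1$ for all $k$.
\end{assumption}

An \emph{instance} is a problem, starting point, choice of $\{H_k\}$, and noise process satisfying Assumptions~\ref{as:prob}--\ref{as:noise}, with the constants in them held fixed. These assumptions are in force from here on. Define
\[
 Z_k:=\max_{j\le k}\|e_j\|\qquad\text{and}\qquad N_k:=\max_{j\le k}\nu_j.
\]
Jensen's inequality and the bound $\E[\Phi(Z_k^2/M)]\le k+1$ give
\begin{equation}\label{eq:Z}
 \E_k[\|e_k\|^2]\le M\qquad\text{and}\qquad\E[Z_k]\le\sqrt M\,z(k+1).
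\end{equation}

\subsection{Properties of Algorithm~\ref{alg}}\label{sec:props}

Let the columns of $Q_k$ be an orthonormal basis of the null space of $J_k$, so that $r_k=\|Q_k^\top\nabla f_k\|$. Let $P_k:=Q_k(Q_k^\top H_kQ_k)^{-1}Q_k^\top$, with $P_k:=0$ if $m=n$, and let $v_k:=-J_k^\top(J_kJ_k^\top)^{-1}c_k$. Solving \eqref{eq:kkt} yields
\begin{equation}\label{eq:d}
 d_k=-P_kg_k+w_k,\qquad\text{where}\quad w_k:=(I-P_kH_k)v_k.
\end{equation}
Both $P_k$ and $w_k$ are $\Fcal_k$-measurable, and Assumptions~\ref{as:prob} and~\ref{as:H} give
\begin{equation}\label{eq:P}
 \|v_k\|+\|w_k\|\le C\nu_k,\quad \|P_k\|\le\frac1\zeta,\quad \|P_k\nabla f_k\|\le\frac{r_k}\zeta,\quad
 \frac{r_k^2}{\kappa_H}\le\nabla f_k^\top P_k\nabla f_k\le\frac{r_k^2}{\zeta}.
\end{equation}

The first lemma is a pathwise form of the parameter bounds in \cite{BCRZ}.

\begin{lemma}\label{lem:param}
For all $k$,
\[
 \tau_k^{-1}\le C(1+N_k+Z_k),\qquad \xi_k^{-1}\le C(1+N_k),\qquad a_k^{-1}\le C(1+N_k)^2(1+Z_k).
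\]
\end{lemma}
\begin{proof}
Suppose that $d_k\neq0$. The vector $d_k-v_k$ lies in the null space of $J_k$ and is orthogonal to $v_k$. Hence Assumption~\ref{as:H}, Young's inequality, and \eqref{eq:P} imply
\begin{equation}\label{eq:curv}
 d_k^\top H_kd_k\ge\tfrac12\zeta\|d_k\|^2-C\nu_k^2.
\end{equation}
By \eqref{eq:kkt}, one has $g_k^\top d_k+d_k^\top H_kd_k=c_k^\top y_k$ and $\|y_k\|\le\kappa_J\|g_k+H_kd_k\|\le C(1+\nu_k+\|e_k\|)$. The denominator in \eqref{eq:tau} is therefore at most
\[
 c_k^\top y_k+C\nu_k^2\le C\nu_k(1+\nu_k+\|e_k\|),
\]
so that $1/\tau_k\tri\le C(1+\nu_k+\|e_k\|)$. Next, \eqref{eq:curv}, \eqref{eq:dq}, and $\tau_k\le\tau_{-1}$ give
\[
 \tau_k\|d_k\|^2\le C\big(\tau_k[d_k^\top H_kd_k]_++\nu_k^2\big)\le C(1+\nu_k)\Delta q_k,
\]
so that $1/\xi_k\tri\le C(1+\nu_k)$. Each parameter equals either its initial value or a fixed multiple of a trial value from an iteration $j\le k$. This proves the first two bounds, and the third follows from them.
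\end{proof}

The next lemma is what makes conditioning unnecessary. It tracks a penalty function with a \emph{fixed} weight, which the algorithm need not know, in place of the algorithm's own merit function. The parameters $\tau_k$ and $\xi_k$ then matter only through the stepsize. The correlation between the stepsize and $e_k$ is charged to the decrease of $a_k$, which telescopes.

\begin{lemma}\label{lem:super}
There are positive constants $\bar\beta$, $\mu$, $C_1$, and $\rho\ge1$, with the same dependence as $C$, for which the following holds. Let
\[
 V_k:=f_k-\flow+\rho\nu_k+C_1(1+M)a_{k-1}.
\]
If $\beta_k\in(0,\bar\beta]$ is $\Fcal_k$-measurable, then it satisfies \eqref{eq:adm} and
\[
 \E_k[V_{k+1}]\le V_k-\mu\beta_k\E_k[a_k]\chi_k+CM\beta_k^2(\tau_{k-1}^2+\theta).
\]
\end{lemma}
\begin{proof}
Take $\bar\beta\le\min\{1,1/(2\bar a)\}$. By \eqref{eq:P}, one can choose $\rho$ so that $|\nabla f_k^\top w_k|\le(\rho-1)\nu_k$. Define
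\[
 \phi_k:=f_k-\flow+\rho\nu_k,\qquad \mu:=\frac1{4\kappa_H},\qquad \eta_k:=-\nabla f_k^\top P_ke_k,\qquad \Lambda_k:=\beta_k^2(\tau_{k-1}^2+\theta).
\]
Then $\E_k[\eta_k]=0$ and $|\eta_k|\le r_k\|e_k\|/\zeta$. Since $J_kd_k=-c_k$ and $\alpha_k\le1$, Lipschitz continuity of the derivatives, \eqref{eq:d}, and \eqref{eq:P} give
\begin{align}
 \phi_{k+1}-\phi_k&\le\alpha_k(\nabla f_k^\top d_k-\rho\nu_k)+\tfrac12(L+\rho\Gamma)\alpha_k^2\|d_k\|^2\nonumber\\
 &\le\alpha_k(\eta_k-4\mu\chi_k)+\tfrac12(L+\rho\Gamma)\alpha_k^2\|d_k\|^2.\label{eq:taylor}
\end{align}

We first bound the last term. By \eqref{eq:d} and \eqref{eq:P}, $-\nabla f_k^\top d_k\le C(\chi_k+\|e_k\|^2)$, and so
\[
 \Delta q_k\le\nu_k-\tau_kg_k^\top d_k\le C\chi_k+C\tau_k\|e_k\|^2+\tau_k\|e_k\|\|d_k\|.
\]
If $d_k\ne0$, then \eqref{eq:alpha} gives $\alpha_k^2\|d_k\|^2\le\alpha_k\beta_k\Delta q_k/\Gamma$. With Young's inequality, this yields
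\[
 \alpha_k^2\|d_k\|^2\le C\alpha_k\beta_k\chi_k+C(\alpha_k\beta_k\tau_k+\beta_k^2\tau_k^2)\|e_k\|^2+\tfrac12\alpha_k^2\|d_k\|^2.
\]
Since $\alpha_k\le C\beta_k(\tau_k+\theta)$ and $\tau_k\le\tau_{k-1}\le\tau_{-1}$, it follows that
\[
 \alpha_k^2\|d_k\|^2\le C\alpha_k\beta_k\chi_k+C\Lambda_k\|e_k\|^2.
\]
This also holds if $d_k=0$. For sufficiently small $\bar\beta$, inequality \eqref{eq:taylor} therefore becomes
\[
 \phi_{k+1}-\phi_k\le\alpha_k(\eta_k-2\mu\chi_k)+C\Lambda_k\|e_k\|^2.
\]
Now $\eta_k-2\mu\chi_k\le r_k\|e_k\|/\zeta-2\mu r_k^2\le C\|e_k\|^2$ and $0\le\alpha_k-\beta_ka_k\le\theta\beta_k^2$. Hence
\begin{equation}\label{eq:onestep}
 \phi_{k+1}-\phi_k\le\beta_ka_k(\eta_k-2\mu\chi_k)+C\Lambda_k\|e_k\|^2.
\end{equation}

It remains to bound $\E_k[a_k\eta_k]$. Let $b_k:=a_{k-1}-a_k\in[0,a_{k-1}]$. By the Cauchy--Schwarz and Young inequalities and $b_k^2\le a_{k-1}b_k$,
\[
 \E_k[a_k\eta_k]=-\E_k[b_k\eta_k]\le\frac{r_k}\zeta\sqrt{Ma_{k-1}\E_k[b_k]}\le\mu a_{k-1}r_k^2+CM\,\E_k[b_k].
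\]
Since $a_{k-1}=\E_k[a_k]+\E_k[b_k]$ and $r_k\le\kappa_g$, the right-hand side is at most
\[
 \mu\E_k[a_k]\chi_k+C_1(1+M)\E_k[b_k]
\]
for a suitable $C_1$. Taking $\E_k$ in \eqref{eq:onestep} and using \eqref{eq:Z} and $\beta_k\le1$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $K\le\infty$ and let each $\beta_k\in(0,\bar\beta]$ be $\Fcal_k$-measurable. Suppose that $\beta_k^2(\tau_{k-1}^2+\theta)\le\bar\Lambda_k$ for deterministic numbers $\bar\Lambda_k$, and that $\bar B:=1+M+M\sum_{k<K}\bar\Lambda_k$ is finite. Then
\[
 \E\Big[\sum_{k<K}\beta_ka_k\chi_k\Big]\le C\bar B\qquad\text{and}\qquad\Prob\Big[\sup_{k<K}\nu_k>v\Big]\le\frac{C\bar B}v\quad\text{for all }v>0.
\]
\end{lemma}
\begin{proof}
The first bound follows by summing the inequality in Lemma~\ref{lem:super}, since $V_k\ge0$ and $V_0\le C(1+M)$. The second is the maximal inequality for the nonnegative supermartingale $V_k+CM\sum_{k\le j<K}\bar\Lambda_j$, which dominates $\nu_k$.
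\end{proof}

\subsection{Complexity Result}\label{sec:upper}

We can now prove the upper bound.

\begin{theorem}\label{th:upper}
Let $\{\beta_k\}\subset(0,\bar\beta]$ be deterministic and let $B:=1+M+M\sum_{k<K}\beta_k^2$. For every $\delta\in(0,1)$, it holds with probability at least $1-\delta$ that
\[
 \chi(x_{k^*})\le\frac{CB^3}{\delta^4}\cdot\frac{1+\sqrt M\,z(K)}{S}.
\]
If in addition $c$ is bounded over $\Xcal$, as in \cite{COR}, then with $C$ depending also on that bound,
\[
 \Big(\E\Big[\sqrt{\chi(x_{k^*})}\Big]\Big)^2\le CB\cdot\frac{1+\sqrt M\,z(K)}{S}.
\]
In particular, $\beta_k=\bar\beta/\sqrt K$ gives $B\le1+2M$ and the rate \eqref{eq:rate}.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:sum} with $\bar\Lambda_k=(\tau_{-1}^2+\theta)\beta_k^2$. It gives $\E[a_{k^*}\chi_{k^*}]\le CB/S$. By Markov's inequality, Lemma~\ref{lem:sum}, and \eqref{eq:Z}, each of the inequalities
\[
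 a_{k^*}\chi_{k^*}\le\frac{CB}{\delta S},\qquad N_{K-1}\le\frac{CB}\delta,\qquad Z_{K-1}\le\frac{3\sqrt M\,z(K)}\delta
\]
fails with probability at most $\delta/3$. The first claim now follows from Lemma~\ref{lem:param}. If $c$ is bounded, then Lemma~\ref{lem:param} and \eqref{eq:Z} give $\E[1/a_{k^*}]\le C(1+\sqrt Mz(K))$, and the second claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Matching Lower Bound}\label{sec:lower}

The factor $z(K)$ in Theorem~\ref{th:upper} reflects the shrinking of the stepsizes, so one might hope to remove it by enlarging $\{\beta_k\}$. The next theorem shows that this is impossible.

\begin{theorem}\label{th:lower}
Fix any tail function, any values of the algorithm's parameters, and any $K\ge1$.
\begin{enumerate}
\item[(a)] For every admissible nonincreasing schedule, there is an instance on which
\[
 \Prob\left[\chi(x_{k^*})\ge\frac{z(K)}{C\sqrt K}\right]\ge\frac18.
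\]
\item[(b)] For every admissible constant schedule $\beta_k=\beta$, there is an instance with $n=2$ and i.i.d.\ symmetric errors on which
\[
 \Prob\left[\min_{k<K}\chi_k\ge\frac1C\min\Big\{1,\frac{z(K)}{\beta K}\Big\}\right]\ge\frac12.
\]
\item[(c)] For every admissible constant schedule, there is an instance with $n\le3$ on which
\[
 \Prob\left[\min_{k<K}\chi_k\ge\frac1C\sqrt{\frac{z(K)}K}\right]\ge\frac12.
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{th:upper} and part (a) together prove Corollary~\ref{cor:table}. Part (c) with $z(K)=\sqrt K$ gives the $\Omega(\eps^{-8})$ bound mentioned in Section~\ref{sec:preview}.

All of our instances have the form
\begin{equation}\label{eq:form}
 x=(\bar x,t),\quad t\in\R,\qquad c(x)=t,\qquad f\text{ independent of }t,\qquad H_k=I,\qquad t_0\in(0,1].
\end{equation}
Here $r_k=\|\nabla f_k\|$. Write $g_k=(\bar g_k,-\omega_k)$, and call $\omega_k$ the \emph{normal noise}. Let $D_k:=\max\{0,\omega_0,\dots,\omega_k\}$. By the next lemma one can take $\Xcal=\{|t|<2\}$, so these problems also satisfy the boundedness assumption in \cite{BCRZ,COR}.

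\begin{lemma}\label{lem:linear}
Under \eqref{eq:form}, one has $\bar x_{k+1}=\bar x_k-\alpha_k\bar g_k$, $t_{k+1}=(1-\alpha_k)t_k\in(0,t_0]$, and $\tau_k\le C/(1+D_k)$. Moreover:
\begin{enumerate}
\item[(i)] $\alpha_k\le C\beta_k/(1+D_k)+\theta\beta_k^2$;
\item[(ii)] $\alpha_k\le C\beta_k/(1+D_k)+Ct_0(1+|\omega_k|)/\|\bar g_k\|^2$ if $\bar g_k\ne0$;
\item[(iii)] $\alpha_k\ge\alow\beta_k$ if $\omega_0=\dots=\omega_k=0$, where $\alow\in(0,\bar a]$ is a constant.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:kkt}, $d_k=(-\bar g_k,-t_k)$. Together with $\alpha_k\le\frac12$, this gives the two recursions. The denominator in \eqref{eq:tau} equals $t_k(t_k+\omega_k)$, so $\tau_k\tri=(1-\sigma)/(t_k+\omega_k)$ whenever $\omega_k\ge0$. Hence $\tau_kD_k\le1$, which with $\tau_k\le\tau_{-1}$ gives the bound on $\tau_k$.

Part (i) follows from the second term of the minimum in \eqref{eq:alpha}. Part (ii) follows from the first term, because $\|d_k\|\ge\|\bar g_k\|$ and
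\[
 \Delta q_k=t_k+\tau_k\big(\tfrac12\|\bar g_k\|^2-\omega_kt_k-\tfrac12t_k^2\big)\le\tfrac12\tau_k\|d_k\|^2+t_0(1+\tau_{-1}|\omega_k|).
\]
In part (iii), every $j\le k$ has $\tau_j\tri\ge1-\sigma$ and, by \eqref{eq:dq}, $\xi_j\tri\ge\frac12$. Thus $a_k$ is bounded below by a positive constant.
\end{proof}

We next need normal noise that makes $D_k$ grow quickly. For an integer $T\ge1$ and nonzero $U\in[-1,1]$, define
\[
 \Omega_T(U):=\tfrac12\sqrt M\,z(T)\operatorname{sign}(U)\min\{1,(T|U|)^{-3/4}\}.
\]
Let $U_0,U_1,\dots$ be independent and uniform on $[-1,1]$.

\begin{lemma}\label{lem:noise}
The variable $\Omega_T(U_0)$ is symmetric and satisfies $\E[\Phi(\Omega_T(U_0)^2/M)]\le1$. For all $j\ge1$,
\begin{align}
 \E\left[\frac1{1+\max_{i<j}[\Omega_T(U_i)]_+}\right]&\le\frac{C\max\{1,(T/j)^{3/4}\}}{z(T)},\label{eq:noise1}\\
 \E\left[\frac1{1+\max_{i<j}[\Omega_{i+1}(U_i)]_+}\right]&\le\frac C{z(j)}.\label{eq:noise2}
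\end{align}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:noise}.
\end{proof}

We now construct the objective. Write $\bar x=(u,s)\in\R^h\times\R$. Given $0<\gamma\le1\le W$, define
\[
 \ell(s):=\big[\min\{s,\ \gamma,\ \gamma+W/\gamma-s\}\big]_+\qquad\text{and}\qquad\psi(s):=\int_s^\infty\ell(v)\,dv.
\]
The function $\psi$ is a ramp. It decreases from $W$ to $0$, its derivative is $1$-Lipschitz, and its slope is $-\gamma$ on $[\gamma,W/\gamma]$. We take
\begin{equation}\label{eq:f}
 f(x):=\lambda A(u)\psi(s),\qquad u_0:=0,\qquad t_0:=\lambda\gamma^2/K^2,
\end{equation}
where $(A,W)$ is of one of two types.
\begin{itemize}
\item \emph{Type I:} $A\equiv1$ and $W=1$.
\item \emph{Type II:} Let $\varphi(v):=\sin^2(\pi v/2)$ for $|v|\le1$ and $\varphi(v):=1$ otherwise. Given $\delta_0,\dots,\delta_{h-1}>0$ with $R:=(\sum_i\delta_i^2)^{1/2}>1$, set $W:=R$ and
\[
 A(u):=\varphi\big(G(u)/R^2\big),\qquad\text{where}\qquad G(u):=\sum_{i<h}\delta_i^2\,\varphi\big(u^{(i)}/\delta_i\big).
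\]
\end{itemize}

\begin{lemma}\label{lem:valid}
There is a constant $\lambda\in(0,1]$ such that \eqref{eq:form} and \eqref{eq:f} satisfy Assumption~\ref{as:prob} with $\flow=0$, for both types and all choices of $h$, $\{\delta_i\}$, $\gamma$, and $s_0$.
\end{lemma}
\begin{proof}
Consider Type II. The derivative $\varphi'$ is bounded and Lipschitz, and $G$ is separable. Hence $\|\nabla G\|\le CR$ and $\nabla G$ is $C$-Lipschitz. It follows that $\|\nabla A\|\le C/R$ and that $\nabla A$ is $(C/R^2)$-Lipschitz. Since $0\le A\le1$, $0\le\psi\le R$, $|\psi'|\le1$, and $R>1$, the gradient of $A\psi$ is bounded by $C$ and is $C$-Lipschitz. The same is clear for Type I. Finally, $f(x_0)\le\lambda$ for Type I, $f(x_0)=0$ for Type II, and $t_0\le\lambda$. Any sufficiently small $\lambda$ therefore works.
\end{proof}

The next lemma shows that normal noise can strand the iterates on the ramp.

\begin{lemma}\label{lem:ramp}
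There is a constant $C_2\ge1$ with the following property. Let $k_0<K$ be deterministic, and suppose that $A(u_{k_0})=1$ and $s_{k_0}\in[\gamma,2\gamma]$. For $k\ge k_0$, let the only error be the normal noise $\omega_k=\Omega_T(U_k)$, where $T\le K$ and $T\beta_{k_0}\le S$. If
\begin{equation}\label{eq:gamma}
 C_2\gamma^2\big(1+S/z(T)\big)\le W,
\end{equation}
then, with probability at least $\frac12$, one has $\chi_k\ge\lambda^2\gamma^2$ for all $k_0\le k<K$.
\end{lemma}
\begin{proof}
The point $u_{k_0}$ maximizes $A$, so $u_k$ does not move after iteration $k_0$. As long as $s_k\in[\gamma,W/\gamma]$, one has $r_k=\|\bar g_k\|=\lambda\gamma$ and $s_{k+1}=s_k+\lambda\gamma\alpha_k$. Since $|\omega_k|\le\sqrt{MK}$, Lemma~\ref{lem:linear}(ii) and the choice of $t_0$ give, for such $k$,
\[
 \alpha_k\le Y_k:=\frac{C\beta_k}{1+D_k}+\frac CK.
\]
By \eqref{eq:noise1}, monotonicity of the schedule, and $\sum_{j=1}^T(T/j)^{3/4}\le4T$,
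\[
 \E\Big[\sum_{k=k_0}^{K-1}Y_k\Big]\le C\Big(1+\frac{S+4T\beta_{k_0}}{z(T)}\Big)\le C'\Big(1+\frac S{z(T)}\Big)
\]
for a constant $C'$. With probability at least $\frac12$, the sum is at most twice this bound. Take $C_2:=2+2C'$. On that event, induction on $k$ and \eqref{eq:gamma} give
\[
 \gamma\le s_k\le2\gamma+2C'\gamma\big(1+S/z(T)\big)\le W/\gamma\qquad\text{for all }k_0\le k<K.\qedhere
\]
\end{proof}

A Type I ramp defeats small stepsizes. To defeat large ones, we first let tangential noise raise the objective, by an amount proportional to the Euclidean norm of the early stepsizes. The height gained is then spent on a longer ramp.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
\emph{Part (b).} Use Type I with $h=0$ and $s_0=\gamma$. Apply Lemma~\ref{lem:ramp} with $k_0=0$, $T=K$, and $\gamma^{-2}=C_2(1+\beta K/z(K))$.

\smallskip
\emph{Part (a).} Let $\kappa:=\alow/(12\bar a)$. If $S<1/\kappa$, use Type I with $h=0$ and $s_0=\gamma$, and apply Lemma~\ref{lem:ramp} with $k_0=0$, $T=1$, and $\gamma^{-2}=C_2(1+1/\kappa)$. This suffices because $z(K)/\sqrt K\le1$.

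Now suppose that $S\ge1/\kappa$. Let $h\ge1$ be the least index with $S_h\ge\kappa S$. Since $\beta_k\le1\le\kappa S$, one has $S_h\le2\kappa S$. Put $\delta_i:=\alow\sqrt M\beta_i$ for $i<h$ and $R:=(\sum_i\delta_i^2)^{1/2}$. Use Type II if $R>1$ and Type I otherwise. In both cases, the Cauchy--Schwarz inequality gives
\[
 W=\max\{1,R\}\ge\alow\sqrt M\,\frac{S_h}{\sqrt h}\ge\frac S{C\sqrt h}.
\]
By \eqref{eq:z}, it follows that
\[
 \frac{1+S/z(h)}W\le1+\frac{C\sqrt h}{z(h)}\le\frac{C\sqrt K}{z(K)}.
\]
Hence \eqref{eq:gamma} holds with $T=h$ and $\gamma^2:=z(K)/(C\sqrt K)\le1$, for a sufficiently large $C$. Start from
\[
 s_0:=\gamma\exp(-\lambda\bar aS_h).
\]
The noise has three phases. In all of them, $s_{k+1}=s_k+\lambda\alpha_kA(u_k)\ell(s_k)\ge s_k$.

\emph{Phase 1 $(k<h)$.} Let $e_k$ be $\pm\sqrt M$ times the unit vector of the coordinate $u^{(k)}$, with independent fair signs. Assumption~\ref{as:noise} holds because $\Phi(1)=1$. The derivative $\varphi'$ vanishes at $0$ and outside $(-1,1)$. Thus, by induction and Lemma~\ref{lem:linear}(iii), $\nabla A(u_k)=0$, and iteration $k$ changes no coordinate of $u$ except $u^{(k)}$. That coordinate moves from $0$ to a value of magnitude $\alpha_k\sqrt M\ge\delta_k$. Consequently $A(u_h)=1$. Since $A\le1$, $\ell(s_k)\le s_k$, and $\alpha_k\le\bar a\beta_k$, one also has $s_h\le s_0\exp(\lambda\bar aS_h)=\gamma$.

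\emph{Phase 2 $(h\le k<k_0)$.} Let $e_k=0$ until the first index $k_0\ge h$ with $s_{k_0}\ge\gamma$. The signs in Phase 1 have no effect on $s_k$, $t_k$, $\tau_k$, $\xi_k$, or $\alpha_k$, so $k_0$ is deterministic. If $h\le k\le K$ and $s_k<\gamma$, then Lemma~\ref{lem:linear}(iii) and the inequality $1+v\ge\exp(v/2)$ on $[0,1]$ give
\[
 \gamma>s_k\ge s_0\exp\big(\tfrac12\lambda\alow(S_k-S_h)\big),
\]
and hence $S_k<3(\bar a/\alow)S_h\le S/2$. Therefore $k_0$ exists. Since $S\ge12$, it satisfies $S_{k_0}\le S/2+1\le3S/4$, so $k_0<K$. Each step multiplies $s_k$ by at most $3/2$, so $s_{k_0}\in[\gamma,2\gamma]$.

\emph{Phase 3 $(k\ge k_0)$.} Use the normal noise of Lemma~\ref{lem:ramp} with $T=h$. The schedule is nonincreasing, so $h\beta_{k_0}\le S_h\le S$ and the lemma applies. With probability at least $\frac12$, one has $\chi_k\ge\lambda^2\gamma^2$ for all $k_0\le k<K$. Independently, $\Prob[k^*\ge k_0]=1-S_{k_0}/S\ge\frac14$. This proves (a).

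\smallskip
\emph{Part (c).} If $\beta\le\sqrt{z(K)/K}$, use part (b). Otherwise, take \eqref{eq:form} with $\bar x\in\R^2$, $f(x)=\lambda(1+\|\bar x\|^2)^{1/2}$, $\|\bar x_0\|=1$, and $t_0=\lambda$, for a small constant $\lambda\in(0,1]$. Let $\omega_k=0$, and let the error in $\bar g_k$ have norm $\sqrt M$, be orthogonal to $\bar x_k$, and have a fair sign. By Lemma~\ref{lem:linear}(iii),
\[
 \|\bar x_{k+1}\|^2\ge(1-\alpha_k)^2\|\bar x_k\|^2+\alpha_k^2M\ge(1-2\alpha_k)\|\bar x_k\|^2+2\alpha_k\cdot\tfrac12\alow\beta M.
\]
Since $\alpha_k\le\frac12$, it follows that $\|\bar x_k\|^2\ge\min\{1,\frac12\alow\beta M\}$ for all $k$. Hence $\chi_k\ge\beta/C$ for all $k$.
\end{proof}

\subsection{Almost-Sure Convergence}\label{sec:as}

We now let the algorithm run indefinitely.

\begin{theorem}\label{th:as}
Let $\{\beta_k\}\subset(0,\bar\beta]$ be deterministic with $\sum_k\beta_k^2<\infty$. If \eqref{eq:crit} holds, then $\chi_k\to0$ almost surely on every instance. If \eqref{eq:crit} fails, then there is an instance with $n=2$ and a convex objective on which $\{x_k\}$ converges almost surely to a point $x$ with $c(x)\ne0$ and $r(x)>0$.
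\end{theorem}
\begin{proof}
Suppose that \eqref{eq:crit} holds. By Lemma~\ref{lem:sum} with $K=\infty$, almost surely $N:=\sup_k\nu_k<\infty$ and $\sum_k\beta_ka_k\chi_k<\infty$. In particular $\{\chi_k\}$ is bounded, so \eqref{eq:alpha} gives
\begin{equation}\label{eq:summable}
 \sum_k\alpha_k\chi_k<\infty\quad\text{almost surely}.
\end{equation}

We next show that $\sum_k\alpha_k=\infty$. Define
\[
 \Sigma_K:=\sum_{k<K}\frac{\beta_k}{z(k+1)},\qquad \Sigma'_K:=\sum_{k<K}\frac{\beta_k(1+Z_k)}{z(k+1)^2},\qquad X:=\sum_{k=0}^\infty\frac{\beta_k}{1+Z_k}.
\]
The Cauchy--Schwarz inequality gives $\Sigma_K^2\le\Sigma'_KX$, while \eqref{eq:Z} gives $\E[\Sigma'_K]\le C\Sigma_K$. Thus, for every $v>0$,
\[
 \Prob[X\le v]\le\Prob[\Sigma'_K\ge\Sigma_K^2/v]\le Cv/\Sigma_K\to0\quad\text{as }K\to\infty.
\]
So $X=\infty$ almost surely. By Lemma~\ref{lem:param} and $N<\infty$, also $\sum_k\alpha_k=\infty$. With \eqref{eq:summable}, this shows that $\liminf_k\chi_k=0$ almost surely.

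To obtain the full limit, write
\[
 \alpha_kP_ke_k=\beta_ka_{k-1}P_ke_k-\beta_k(a_{k-1}-a_k)P_ke_k+(\alpha_k-\beta_ka_k)P_ke_k.
\]
The first terms on the right are martingale differences with summable variances. The second terms are absolutely summable, since $\sum_k\beta_k^2\|e_k\|^2<\infty$ almost surely and $\sum_k(a_{k-1}-a_k)\le a_{-1}$. The third terms are absolutely summable, since $\E[\sum_k\beta_k^2\|e_k\|]<\infty$. Hence $\sum_k\alpha_kP_ke_k$ converges almost surely.

Fix an outcome with all of these properties. By Assumption~\ref{as:prob}, the function $\varrho:=r+\|c\|_1$ is Lipschitz over $\Xcal$. Since $\varrho_k^2\le2(1+N)\chi_k$, one has $\sum_k\alpha_k\varrho_k^2<\infty$ and $\liminf_k\varrho_k=0$. By \eqref{eq:d} and \eqref{eq:P}, $\|d_k+P_ke_k\|\le C\varrho_k$. Suppose that $\limsup_k\varrho_k>2v>0$. Then there are arbitrarily large $i<j$ with $\varrho_i\le v$, $\varrho_j>2v$, and $\varrho_k>v$ for $i<k<j$. For such a pair,
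\[
 v\le C\|x_j-x_i\|\le C\Big(\alpha_iv+\frac1v\sum_{k>i}\alpha_k\varrho_k^2+\Big\|\sum_{k=i}^{j-1}\alpha_kP_ke_k\Big\|\Big).
\]
The right-hand side tends to zero as $i\to\infty$, which is a contradiction. Thus $\varrho_k\to0$, and so $\chi_k\to0$.

Now suppose that \eqref{eq:crit} fails. Take \eqref{eq:form} with $\bar x=s\in\R$, $f(x)=\lambda(1+s^2)^{1/2}$, $s_0=1$, and $t_0=\lambda$, for a small constant $\lambda\in(0,1]$. Let the only error be $\omega_k=\Omega_{k+1}(U_k)$. By Lemma~\ref{lem:linear}(i) and \eqref{eq:noise2},
\[
 \E\Big[\sum_k\alpha_k\Big]\le C\sum_k\frac{\beta_k}{z(k+1)}+\theta\sum_k\beta_k^2<\infty.
\]
Iteration $k$ multiplies each of $s_k$ and $t_k$ by a factor in $[1-\alpha_k,1]$, and $\alpha_k\le\frac12$. Both sequences therefore converge almost surely to positive limits.
\end{proof}

Two other choices of noise for this last problem are instructive. First, let $\beta_k=\beta_0(k+1)^{-b}$ with $b>\frac12$, and choose $p>2$ with $b+1/p>1$. Let $\omega_k$ be a fixed positive multiple of $\operatorname{sign}(U_k)|U_k|^{-1/p}$. By \eqref{eq:Ustar} in the appendix, $\E[1/(1+D_k)]=\Ocal((k+1)^{-1/p})$, so again $\sum_k\alpha_k<\infty$. Thus i.i.d.\ symmetric noise with finite variance makes the iterates converge to an infeasible point with probability one.

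Second, let $\{\omega_k\}$ be i.i.d.\ centered Gaussian. Then $\tau_k\to0$ almost surely by Lemma~\ref{lem:linear}, so the event that the merit parameter stays bounded away from zero has probability zero. Nevertheless, Theorem~\ref{th:as} gives convergence for every $b\in(\frac12,1]$.

\subsection{Recovering the Unconstrained Rate Under Bounded Variance}\label{sec:fix}

The lower bounds use a schedule that is fixed in advance and a noise level that does not decrease with $K$. Relaxing either feature suffices. Below, $C_\delta$ denotes a constant that may also depend on $\delta$.

\begin{theorem}\label{th:fix}
Let $\Phi(v)=v$ and $\delta\in(0,1)$. Each of the following returns an $\eps$-stationary point with probability at least $1-\delta$ using $\Ocal(\eps^{-4})$ gradient estimates.
\begin{enumerate}
\item[(a)] Run Algorithm~\ref{alg} with $K=\Theta(\eps^{-2})$ and $\beta_k=\bar\beta$, where each $g_k$ is the average of $K$ conditionally independent estimates.
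\item[(b)] Run Algorithm~\ref{alg} with $K=\Theta(\eps^{-4})$, $\theta=0$, one estimate per iteration, and
\[
 \beta_k=\bar\beta\min\left\{1,\frac1{\tau_{k-1}\sqrt K}\right\},
\]
and draw $k^*$ uniformly from $\{0,\dots,K-1\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), apply Theorem~\ref{th:upper}, whose constant does not depend on $M$, with $M/K$ in place of $M$. Then $B\le1+2M$, $\sqrt{M/K}\,z(K)=\sqrt M$, and $S=\bar\beta K$. Hence $\chi(x_{k^*})\le C_\delta/K$ with probability at least $1-\delta$.

For (b), Lemma~\ref{lem:sum} applies with $\bar\Lambda_k=1/K$ and gives $\E[\beta_{k^*}a_{k^*}\chi_{k^*}]\le C/K$. By the same lemma, \eqref{eq:Z}, and Lemma~\ref{lem:param}, it holds with probability at least $1-\delta/2$ that
\[
 \xi_{K-1}\ge\frac1{C_\delta}\qquad\text{and}\qquad\tau_{K-1}\ge\frac1{C_\delta\sqrt K}.
\]
On this event, $\beta_k\tau_{k-1}\ge1/(C_\delta\sqrt K)$ for all $k<K$, and at most $C_\delta\log(2K)$ indices have $\tau_k<\tau_{k-1}/2$. Every other index has $\beta_ka_k\ge1/(C_\delta\sqrt K)$. For large $K$, the probability that this event occurs and $k^*$ is an exceptional index is at most $\delta/4$. Markov's inequality, applied with failure probability $\delta/4$, now shows that $\chi(x_{k^*})\le C_\delta/\sqrt K$ with probability at least $1-\delta$.
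\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that the stochastic SQP method of \cite{BCRZ} can be analyzed with no assumption on its adaptive parameters and no bound on the constraint function. Its worst-case rate is that of the stochastic gradient method multiplied by the scale of the largest gradient error in the run. That factor is logarithmic for light tails, and it cancels the entire rate under bounded variance. The same quantity determines which square-summable schedules converge almost surely.

The results have some limits. Theorem~\ref{th:lower}(a) concerns nonincreasing schedules and the algorithm's own output rule. Its instances may have dimension growing with $K$, and their errors are independent but not identically distributed. The dependence on $\delta$ in Theorem~\ref{th:upper} has not been optimized.

The mechanism behind the lower bounds is a monotone parameter that reacts to individual gradient estimates and scales all later steps. It would be worthwhile to determine which adaptive penalty, augmented Lagrangian, and barrier methods are affected in the same way, and whether feedback as in Theorem~\ref{th:fix} repairs them.

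\appendix
\section{Proof of Lemma~\ref{lem:noise}}\label{app:noise}

Symmetry is clear. Write $\Omega_T(U_0)^2/M=v\,z(T)^2$, where $v:=\frac14\min\{1,(T|U_0|)^{-3/2}\}\le1$. By convexity and $\Phi(0)=0$, one has $\Phi(v\,z(T)^2)\le v\,\Phi(z(T)^2)=vT$. Moreover,
\[
 \E[v]\le\frac1{4T}\Big(1+\int_1^\infty s^{-3/2}\,ds\Big)=\frac3{4T}.
\]
This proves the moment bound.

Let $U^*$ be the smallest positive value among $U_0,\dots,U_{j-1}$, with $U^*:=1$ if there is none. Then $\Prob[U^*>s]=(1-s/2)^j$ for $s\in[0,1)$, so $\E[U^*]\le2/j$. With Jensen's inequality, this gives
\begin{equation}\label{eq:Ustar}
 \Prob[U_i\le0\text{ for all }i<j]=2^{-j}\qquad\text{and}\qquad\E[(U^*)^q]\le(2/j)^q\quad\text{for all }q\in(0,1].
\end{equation}
If some $U_i$ is positive, then the maximum in \eqref{eq:noise1} equals $\Omega_T(U^*)$. Hence the left-hand side of \eqref{eq:noise1} is at most
\[
 2^{-j}+\E\left[\frac1{\Omega_T(U^*)}\right]\le2^{-j}+\frac{2\big(1+(2T/j)^{3/4}\big)}{\sqrt M\,z(T)}.
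\]
Since $z(T)\le\sqrt T$, one has $2^{-j}\le j^{-3/4}\le(T/j)^{3/4}/z(T)$. This proves \eqref{eq:noise1}.

Finally, if $j/2\le i+1\le j$, then \eqref{eq:z} gives $z(i+1)\ge z(j)/\sqrt2$, and so $[\Omega_{i+1}(U_i)]_+\ge[\Omega_j(U_i)]_+/\sqrt2$. There are at least $j/2$ such indices $i$. Applying \eqref{eq:noise1} with $T=j$ to these indices alone proves \eqref{eq:noise2}.\qed

\end{document}
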